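\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\norm}[1]{\|#1\|}

\title{The Sharp Sparsity--Distortion Tradeoff\\ for Randomly Signed Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Lee and Wigderson asked whether a Euclidean section of $\ell_1^n$ of proportional dimension can be the kernel of a sparse matrix. Guruswami, Manohar and Mosheiff showed that a uniformly random biregular sign matrix does not give one.

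We show that the answer is negative for almost every signing of \emph{every} sparse real matrix. Let $A$ have $\alpha n$ rows, each with at most $s$ nonzero entries, in arbitrary positions and of arbitrary magnitudes. If these entries are given random signs, then with high probability the kernel has distortion $n^{\Omega_\alpha(1/\log s)}$. For $\omega(1)\le s\le\polylog(n)$ we find the best achievable distortion, with its constant: it is $n^{(1/4+o(1))\log(1/\alpha)/\log s}$.

For random $(s,t)$-biregular matrices of fixed degrees, we show that $\ell_p$-spread has a sharp threshold at $p=1+\log(t-1)/\log(s-1)$, and we determine the distortion exponent above it. We also prove an $\Omega(d\log d)$ size bound for randomly signed linear circuits, with unrestricted real coefficients, whose image is a $d$-dimensional Euclidean section.

The general lower bounds use no singular value estimate. We delete columns at random, project onto the remaining kernel, and average. A parity constraint on the Fourier expansion in the signs forces the average to decay exponentially away from the diagonal.
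\end{abstract}

\section{Introduction}

For a nonzero subspace $X\subseteq\R^n$ and $1\le p\le2$, the \emph{$\ell_p$-distortion} of $X$ is
\[
\Delta_p(X)=\sup_{x\in X\setminus\{0\}}\frac{n^{1-1/p}\norm{x}_p}{\norm{x}_1}.
\]
A random subspace of dimension $n/2$ has $\Delta_2(X)=O(1)$ \cite{FLM77,Kas77}. Such subspaces are called \emph{Euclidean sections} of $\ell_1^n$. They play the role of good error-correcting codes over the reals, and they underlie sparse recovery \cite{KT07}.

The analogy with minimum distance is clearest in the following terms. A nonzero vector $x$ is \emph{$(k,\eps)$-$\ell_p$-compressible} if it is within $\ell_p$-distance $\eps\norm{x}_p$ of a vector with at most $k$ nonzero entries. A subspace with no such vector is \emph{$(k,\eps)$-$\ell_p$-spread}. For fixed $p>1$, bounded $\ell_p$-distortion is equivalent to $(\Omega(n),\Omega(1))$-$\ell_p$-spread \cite{GMM22}. When we omit the norm, we mean $\ell_2$.

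\subsection{Sparse constructions}

The explicit and low-randomness constructions of \cite{GLR10,GLW08,IS10} imitate low density parity check codes, so they are kernels of sparse matrices. With rows of weight $s$, the Tanner construction of \cite{GLW08} has distortion $n^{O(1/\log s)}$. The tensor construction of \cite{IS10} has similar parameters. The following question comes from \cite{GLW08}, and is the starting point of \cite{GMM22}.

\begin{question}\label{q}
Can a matrix with $n$ columns and $(1-\Omega(1))n$ rows, each of weight $O(1)$ or $\polylog(n)$, have a kernel of bounded $\ell_2$-distortion?
\end{question}

Guruswami, Manohar and Mosheiff \cite{GMM22} analyzed one ensemble. Let $\mathcal M_{m,n,s,t}$ be the set of $m\times n$ matrices over $\{0,\pm1\}$ with row weight $s$ and column weight $t$, and let $\alpha=m/n=t/s$. They proved that a uniformly random member has $\Delta_2\ge\Omega_\alpha(1)\cdot n^{\Omega(\log(1/\alpha)/\log s)}$. They regarded this as evidence that the tradeoff of \cite{GLW08,IS10} is forced by sparsity. For $p<2$, they proved $\ell_p$-spread when $s^{2-p}$ is a large enough multiple of $1/\alpha$. For somewhat smaller $s$, they proved that the stronger restricted isometry property (RIP) fails.

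Their lower bound needs a tree-like neighborhood and a bound on the least singular value. A matrix designed for Question~\ref{q} need have neither. It may have many short cycles, entries of very different sizes, and nearly dependent rows. In that case a vector with $\norm{Ax}_2$ tiny can be far from $\ker(A)$. For the same reason, sparsity lower bounds for RIP matrices \cite{NN13,GMM22b} do not apply to kernels.

\subsection{Our results}

We allow any graph and any magnitudes, and keep only the random signs.

\paragraph{The model.} Let $A\in\R^{m\times n}$, and let $E$ be the set of its nonzero positions. For $z\in\{\pm1\}^E$, the \emph{signing} $A^z$ has entries $z_{ja}A_{ja}$. Unless we say otherwise, probabilities refer to a uniform $z$, and ``with high probability'' means with probability $1-o(1)$ as $n\to\infty$. Conditioning on magnitudes shows that the model includes independent symmetric entries on any sparse pattern, with any variances.

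\subsubsection{Poor $\ell_2$-spread of almost every signing}

\begin{theorem}[Poor spread for arbitrary matrices]\label{thm:main}
For every $\alpha\in(0,1)$ there is $C=C(\alpha)$ such that the following holds. Let $A$ be a real matrix with $n$ columns and at most $\alpha n$ rows, each of weight at most $s$. Let $r\ge1$ be an integer and $k=(Cs^2)^r$. For all but an $\exp(-\alpha^{r/2}n/(Ck))$ fraction of the signings, $\ker(A^z)$ contains a $(k,C\alpha^{r/8})$-compressible vector.

In particular, with probability at least $1-\exp(-n^{1/4}/C)$,
\[
\Delta_2(\ker(A^z))\ \ge\ \frac1{2C^2}\; n^{\frac{\log(1/\alpha)}{16\log(Cs^2)}} .
\]
\end{theorem}

So a randomly signed matrix needs rows of weight $n^{\Omega(1)}$ to define a Euclidean section of proportional dimension. For $s=O(1)$, at most a $2^{-\Omega(n)}$ fraction of the signings of any matrix can meet a given constant distortion bound.

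Theorem~\ref{thm:main} also limits proofs about deterministic constructions. An argument that uses only the graph and the absolute values of the entries applies to every signing. Hence no such argument can improve the order of the tradeoff in \cite{GLW08}, on any graph. An example of Alon \cite[Theorem 8]{GLW08} shows a limitation of this kind for a specially built graph.

For slowly growing $s$, which includes the polylogarithmic case of Question~\ref{q}, we determine the constant in the exponent.

\begin{theorem}[The sharp tradeoff]\label{thm:sharp}
Fix $\alpha\in(0,1)$. Suppose that $s\to\infty$ and $\log s=o(\sqrt{\log n})$. Consider real matrices $A$ with $n$ columns and at most $\alpha n$ rows, each of weight at most $s$.
\begin{enumerate}
\item For every such $A$, with high probability $\Delta_2(\ker(A^z))\ge n^{(1/4-o(1))\log(1/\alpha)/\log s}$.
\item For some such $A$ with entries in $\{0,1\}$, every signing has $\Delta_2(\ker(A^z))\le n^{(1/4+o(1))\log(1/\alpha)/\log s}$.
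\end{enumerate}
\end{theorem}

\subsubsection{Thresholds for $\ell_p$-spread}

The lower bound in Theorem~\ref{thm:sharp} comes from a single vector that is bad in all norms at once.

\begin{theorem}[A kernel vector of small $\ell_1$ norm]\label{thm:l1}
Let $A$ be a real matrix with $n$ columns and at most $\alpha n$ rows. Suppose that its row weights are at most $s$ and its column weights are at most $t$, where $s,t\ge1$ and $\alpha st\ge1$. Put $\ell=\log n/\log(st)$, and let $\alpha<\rho<1$ and $\delta>0$. With probability at least $1-\delta$, some $x\in\ker(A^z)$ satisfies
\[
\norm{x}_\infty\ge1,\qquad
\norm{x}_1^2\le\frac1\delta\Big(\frac{\rho}{\rho-\alpha}\Big)^2\Big(\ell+\frac2{1-\rho}\Big)\,n\rho^{\ell}.
\]
In particular, fix $s>t$ and $\alpha=t/s$, and let $p_0=1+\frac{\log t}{\log s}$. With high probability, $\Delta_p(\ker(A^z))\ge\Omega(n^{1/p_0-1/p}/\log^2n)$ for all $p\in[1,2]$.
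\end{theorem}

The condition $p>p_0$ is the same as $s^{2-p}<1/\alpha$. This is essentially the range in which \cite{GMM22} disproves the $\ell_p$-RIP for the random ensemble. By Theorem~\ref{thm:l1}, even $\ell_p$-spread fails there, for all graphs and magnitudes. For the random ensemble we locate the threshold exactly. It differs from the universal bound only in that each degree is lowered by one.

\begin{theorem}[The exact threshold for random biregular matrices]\label{thm:exact}
Fix $s>t\ge3$, let $A$ be uniform in $\mathcal M_{m,n,s,t}$, and put
$p_*=1+\frac{\log(t-1)}{\log(s-1)}$. For each fixed $p$, with high probability,
\[
\Delta_p(\ker(A))=\begin{cases}O(1)&\text{if }1\le p<p_*,\\ n^{1/p_*-1/p+o(1)}&\text{if }p_*\le p\le2.\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:l1} does not require $\alpha$ to be constant, so it also applies to sparse recovery from few measurements. A matrix $B$ has the \emph{$\ell_2/\ell_1$ guarantee} with parameters $(k,L)$ if some map $\mathcal D$, efficient or not, satisfies
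\[
\norm{x-\mathcal D(Bx)}_2\le Lk^{-1/2}\min_{y\text{ $k$-sparse}}\norm{x-y}_1\qquad\text{for all }x.
\]

\begin{corollary}[Sparse recovery needs heavy columns]\label{cor:cs}
Let $A\in\R^{m\times n}$ with $m\le\min(n/4,n^{1-\gamma})$, where $0<\gamma\le 1$. Suppose that its column weights are at most $t$ and its row weights are at most $3tn/m$, where $t\ge1$. With probability at least $0.9$, the matrix $A^z$ can have the $\ell_2/\ell_1$ guarantee only for $k\le200L^2\gamma^{-1}(6t^2)^{1/\gamma}$.
\end{corollary}

\subsubsection{Low rates and linear circuits}

Our method applies to Tanner constructions with arbitrary local subspaces (see Section~\ref{sec:prelims}), and to vanishing rates.

\begin{theorem}[Low rates]\label{thm:low}
Consider a Tanner system with $n$ variables, degrees at most $(s,t)$, and at most $(1-R)n$ equations, where $R\ge5/\sqrt n$. For each integer $r\ge1$, with probability at least $3/4$, its solution space $X_z$ contains an $((st)^r,6e^{-Rr/4})$-compressible vector.
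\end{theorem}

With bounded degrees, bounded distortion therefore forces $R=O(1/\log n)$. Since magnitudes are unrestricted, this yields a circuit lower bound. In a \emph{linear circuit}, each gate applies an arbitrary real linear map from at most two wires to at most two wires. Each wire enters at most one gate, and the wires that enter no gate are the outputs.

\begin{corollary}[Randomly signed circuits]\label{cor:circ}
Take a linear circuit with $d$ inputs and $N$ wires, and multiply the value on each wire by an independent random sign. Suppose that, with probability at least $1/2$, the resulting map is injective and its image has $\ell_2$-distortion at most $\Delta$. Then $N\ge\Omega(d\log d/\log(2\Delta))$.
\end{corollary}

Lower bounds of this order for the Fourier transform assume bounded coefficients \cite{Mor73} or well-conditioned computations \cite{Ail16}. Corollary~\ref{cor:circ} assumes random signs instead.

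\subsubsection{A worst-case bound for product constructions}

When the constraints follow the axes of a product set, no randomness is needed.

\begin{theorem}[Axis-parallel constraints]\label{thm:product}
Let the $n=q^h$ columns of a real matrix $A$ be indexed by $[q]^h$, where $q\ge2$. Suppose that $A$ has at most $\alpha n$ rows, with $\alpha<1$. Suppose also that on the support of each row, at most $w$ of the $h$ coordinates vary, where $w\ge1$. Then
\[
\Delta_2(\ker(A))\ge\frac{1-\alpha}{3}\exp\Big(\frac{(1-\alpha)h}{32w}\Big).
\]
\end{theorem}

The $h$-fold tensor construction of \cite{IS10} has $w=1$. So at a fixed rate its exponential dependence on $h$ is unavoidable, even if every line gets its own subspace.

\paragraph{What we do not prove.} Outside the setting of Theorem~\ref{thm:product}, our lower bounds say nothing about the exceptional signings. Thus we answer Question~\ref{q} for almost every signing of each matrix, but not for every matrix. We also give no new explicit construction.

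\section{Proof overview}

\subsection{The lower bounds: averaging over smaller kernels}

We do not build an approximate kernel vector and then correct it, as the correction depends on the conditioning of $A$. All our vectors lie in the kernel from the start.

Keep each column with probability $\rho>\alpha$, and let $I$ be the set of columns kept. Let $P_I$ be the orthogonal projection onto the kernel vectors supported on $I$, and let $K=\E_I P_I$. The columns of $K$ lie in the kernel. Counting dimensions gives $\tr K\ge(\rho-\alpha)n$, so $K$ has a substantial diagonal.

Now regard an entry $(P_I)_{ab}$ as a function of the signs. Negating a row does not change it. Negating a column changes only its sign, and does so only for the columns $a$ and $b$. So every edge set in its Fourier expansion has odd degree exactly at $a$ and $b$, and therefore contains a path between them. Such a set can contribute only if all columns on the path belong to $I$. The probability of this is exponentially small in the distance from $a$ to $b$. Hence most of the mass of $K$ lies near the diagonal, and some column of $K$ is compressible.

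The only quantitative fact we use about $P_I$ is that its squared Frobenius norm equals its rank. This is why the magnitudes play no role.

\paragraph{Related ideas.} Signings are the characters of the $\mathbb Z/2$-homology cover of the graph. The wall structure of that cover was exploited by Arzhantseva, Guentner and \v Spakula \cite{AGS12}. Percolations that keep most edges but have decaying connectivity are related to walls by Mukherjee and Recke \cite{MR23}. Our argument can be read as such a percolation on the cover, although we use no result from these papers.

\subsection{The upper bounds: one largest entry per row}

Vertex expansion gives a lower bound on the sum, over rows, of the largest $|x_a|^p$ in the row. This is the idea of \cite{BGIKS08}, and it was extended to $p>1$ in \cite{GMM22}; see also \cite{Kar11}. If $x$ lies in the kernel, the largest entry of each row is cancelled by the others, which limits its share of the row. Using the best constant in both steps gives $p_*$. The matching lower bound in Theorem~\ref{thm:exact} follows from the singular value theorem of \cite{GMM22} and Chebyshev approximation, as in \cite{DMS84}.

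For $p=2$, the same exponent occurs in the pseudoweight bound of Koetter and Vontobel \cite{KV03}. Their vectors lie in the cone of the linear programming decoder, and need not lie in a kernel.

\subsection{Organization}

Section~\ref{sec:prelims} contains definitions and two elementary lemmas. Section~\ref{sec:K} studies $K$. Section~\ref{sec:neg} derives the lower bounds for random signs. Section~\ref{sec:pos} completes Theorems~\ref{thm:sharp} and~\ref{thm:exact}, and Section~\ref{sec:product} proves Theorem~\ref{thm:product}.

\section{Preliminaries}\label{sec:prelims}

We write $\norm{\cdot}_F$, $\norm{\cdot}_{\rm op}$ and $\norm{\cdot}_*$ for the Frobenius, operator and nuclear norms. We use the bounded differences inequality in the following form. Let $F$ be a function of $n$ independent variables, and suppose that changing any one of them changes $F$ by at most $c$. Then each of the events $F\ge\E F+u$ and $F\le\E F-u$ has probability at most $\exp(-2u^2/(nc^2))$.

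\subsection{Tanner systems}

A \emph{Tanner system} consists of a bipartite graph between \emph{variables} $a\in[n]$ and \emph{checks} $j$, with edge set $E$, together with a subspace $L_j\subseteq\R^{N(j)}$ for each check. Here $N(\cdot)$ denotes the neighborhood. The \emph{number of equations} is $m=\sum_j\operatorname{codim}L_j$. The system has \emph{degrees at most $(s,t)$} if checks have degree at most $s$ and variables have degree at most $t$. For $z\in\{\pm1\}^E$, the solution space is
\[
X_z=\{x\in\R^n:\ (z_{ja}x_a)_{a\in N(j)}\in L_j\text{ for all }j\}.
\]
A matrix $A$ defines a Tanner system with one check per row, for which $X_z=\ker(A^z)$.

For variables $a,b$, let $\dist(a,b)$ be the least number of checks on a path from $a$ to $b$, or $\infty$ if there is no path. Since $1+t(s-1)\le st$, a ball of radius $r$ contains at most $(st)^r$ variables. Sums involving $\rho^{-\dist(a,b)}$ run over pairs at finite distance.

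\subsection{Decay, compressibility and distortion}

By the Cauchy--Schwarz inequality, if $X\subseteq\R^n$ contains a $(k,\eps)$-compressible vector, then
\begin{equation}\label{eq:comp}
1/\Delta_2(X)\le\sqrt{k/n}+\eps .
\end{equation}

\begin{lemma}\label{lem:column}
Let $K\ne0$ be a symmetric matrix whose columns lie in $X$. Let $B_1,\dots,B_n\subseteq[n]$ have size at most $k$. If $\sum_a\sum_{b\notin B_a}K_{ab}^2\le\eps^2\norm K_F^2$, then $X$ contains a $(k,\eps)$-compressible vector.
\end{lemma}
\begin{proof}
By averaging, some nonzero column $a$ has $\sum_{b\notin B_a}K_{ab}^2\le\eps^2\sum_bK_{ab}^2$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $0<\rho<1$, $\rho D\ge1$ and $\lambda\ge1$. Suppose that for every $r$, at most $\lambda D^r$ variables are at distance exactly $r$ from $a$. Let $x$ vanish outside the component of $a$ and satisfy $\sum_b\rho^{-\dist(a,b)}x_b^2\le M$. Then, with $\ell=\log n/\log D$,
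\[
\norm x_1^2\le\lambda M\Big(\ell+\frac2{1-\rho}\Big)n\rho^\ell .
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\norm x_1^2\le M\sum_b\rho^{\dist(a,b)}\le\lambda M\sum_{r\ge0}\rho^r\min(D^r,n)$. There are at most $\ell+1$ terms with $r\le\ell$, and each is at most $(\rho D)^\ell=n\rho^\ell$. The other terms sum to at most $n\rho^\ell/(1-\rho)$.
\end{proof}

\section{The averaged projection}\label{sec:K}

Fix a Tanner system with $n$ variables and $m$ equations, and fix $\rho\in(0,1)$. For $I\subseteq[n]$, let $X_{I,z}$ be the space of vectors in $X_z$ that are supported on $I$. Let $P_{I,z}$ be the orthogonal projection of $\R^n$ onto $X_{I,z}$. Let $I$ contain each variable independently with probability $\rho$, independently of $z$, and define
\[
K=K(z)=\E_I\,P_{I,z}.
\]
The matrix $K$ is symmetric, $\norm K_{\rm op}\le1$, and its columns lie in $X_z$. We have $\dim X_z-(n-|I|)\le\dim X_{I,z}\le|I|$. So for every $z$,
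\begin{equation}\label{eq:trace}
\rho n-m\ \le\ \dim X_z-(1-\rho)n\ \le\ \tr K\ \le\ \rho n .
\end{equation}

\subsection{Exponential decay}

\begin{lemma}[Main lemma]\label{lem:main}
If $\dist(a,b)=\infty$, then $K_{ab}=0$. Moreover,
\[
\E_z\sum_{a,b}\rho^{-\dist(a,b)}K_{ab}^2\ \le\ \rho\cdot\E_z\tr K .
\]
\end{lemma}
\begin{proof}
Fix $a\ne b$, and let $f_I(z)=(P_{I,z})_{ab}$. For $S\subseteq E$, let $\widehat f_I(S)=\E_z[f_I(z)\prod_{e\in S}z_e]$, and let $V(S)$ be the set of variables incident to $S$. Suppose that $\widehat f_I(S)\ne0$. We make three observations.
\begin{enumerate}
\item Negating all signs at a check $j$ leaves $X_{I,z}$ unchanged, because $-L_j=L_j$. So $S$ has even degree at every check.
\item Negating all signs at a variable $c$ replaces $P_{I,z}$ by $R_cP_{I,z}R_c$, where $R_c$ negates coordinate $c$. This negates $f_I$ if $c\in\{a,b\}$, and preserves it otherwise. So $S$ has odd degree at $a$ and $b$, and even degree at every other variable.
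\item The space $X_{I,z}$ does not depend on the signs at variables outside $I$. So $V(S)\subseteq I$.
\end{enumerate}
Each component of a finite graph has an even number of vertices of odd degree. By the first two observations, $S$ therefore contains a path from $a$ to $b$. This proves the first assertion of the lemma, and shows that $|V(S)|\ge\dist(a,b)+1$.

Now take any $S$ for which $\widehat f_I(S)\ne0$ for some $I$. By the third observation and Cauchy--Schwarz,
\[
\big(\E_I\widehat f_I(S)\big)^2\le\Pr_I[V(S)\subseteq I]\cdot\E_I\widehat f_I(S)^2\le\rho^{\dist(a,b)+1}\,\E_I\widehat f_I(S)^2 .
\]
The numbers $\E_I\widehat f_I(S)$ are the Fourier coefficients of $K_{ab}$. Summing over $S$ and applying Parseval's identity on both sides gives
\[
\E_zK_{ab}^2\le\rho^{\dist(a,b)+1}\,\E_{z,I}(P_{I,z})_{ab}^2 .
\]
This inequality also holds for $a=b$, by Cauchy--Schwarz, since $(P_{I,z})_{aa}=0$ unless $a\in I$. Finally, sum over $a,b$ and use $\norm{P_{I,z}}_F^2=\tr P_{I,z}$.
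\end{proof}

\subsection{Concentration}

Let $F_r(z)=\sum_{\dist(a,b)>r}K_{ab}^2$. Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:far}
\E F_r\le\rho^r\,\E\tr K\le\rho^rn .
\end{equation}

\begin{lemma}\label{lem:lip}
Suppose that every ball of radius $r$ has at most $k$ variables. Changing the signs at one variable changes $\tr K$ by at most $1$, and changes $F_r$ by at most $8\sqrt k$.
\end{lemma}
\begin{proof}
Let $z$ and $z'$ differ only on edges at the variable $c$, and write $K'=K(z')$. Both $X_{I,z}$ and $X_{I,z'}$ contain the common subspace $X_{I\setminus\{c\},z}$ with codimension at most one. So $P_{I,z}-P_{I,z'}$ is the difference of two projections of rank at most one. Averaging over $I$ gives $|\tr K-\tr K'|\le1$ and $\norm{K-K'}_*\le2$.

Write $K=K_{\rm near}+K_{\rm far}$, where $K_{\rm near}$ keeps the entries with $\dist(a,b)\le r$. Each row of $K_{\rm near}$ has at most $k$ nonzero entries and $\ell_2$ norm at most $1$. So it has $\ell_1$ norm at most $\sqrt k$. Since $K_{\rm near}$ is symmetric, $\norm{K_{\rm near}}_{\rm op}\le\sqrt k$, and hence $\norm{K_{\rm far}}_{\rm op}\le2\sqrt k$. The same holds for $K'$. Therefore
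\[
|F_r(z)-F_r(z')|=\big|\tr\big((K-K')(K_{\rm far}+K'_{\rm far})\big)\big|\le2\cdot4\sqrt k .\qedhere
\]
\end{proof}

\section{Limitations of randomly signed matrices}\label{sec:neg}

\subsection{Proof of Theorem~\ref{thm:main}: a compressible vector}

Put $t=s/(1-\sqrt\alpha)$, and delete the columns of weight greater than $t$. There are at most $ms/t\le(1-\sqrt\alpha)n$ of them. So $n'\ge\sqrt\alpha\,n$ columns remain, and $m\le\sqrt\alpha\,n'$. Kernel vectors of the smaller matrix extend by zeros to kernel vectors of the original one. Balls of radius $r$ now have at most $(st)^r\le k$ variables, provided that $C\ge1/(1-\sqrt\alpha)$.

Apply Section~\ref{sec:K} to the smaller matrix with $\rho=\alpha^{1/4}$. Let $\kappa=\alpha^{1/4}-\alpha^{1/2}$. By \eqref{eq:trace}, for every $z$,
\[
\norm K_F^2\ge(\tr K)^2/n'\ge\kappa^2n' .
\]
Group the signs by column. By \eqref{eq:far}, Lemma~\ref{lem:lip} and the bounded differences inequality,
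\[
\Pr[F_r>2\rho^rn']\le\exp\big(-\rho^{2r}n'/(32k)\big).
\]
Outside this event, Lemma~\ref{lem:column} gives a $(k,\sqrt2\,\alpha^{r/8}/\kappa)$-compressible kernel vector. This proves the first statement for large enough $C$.

For the second statement, assume also that $C\ge1/\alpha$, and take $r=\lfloor\log n/(2\log(Cs^2))\rfloor$. If $r=0$, the claimed bound is at most $1$ and there is nothing to prove. Otherwise $k\le\sqrt n$ and $\alpha^r\ge1/k$. Hence $\alpha^{r/2}n/k\ge n^{1/4}$ and $\sqrt{k/n}\le\alpha^{r/8}$. Now \eqref{eq:comp} gives $\Delta_2\ge\alpha^{-r/8}/(2C)$. The rounding of $r$ costs a factor of at most $1/\alpha\le C$. \qed

\subsection{Proof of Theorem~\ref{thm:l1}: a vector of small $\ell_1$ norm}

By Lemma~\ref{lem:main}, \eqref{eq:trace} and Markov's inequality, with probability at least $1-\delta$,
\[
\sum_{a,b}\rho^{-\dist(a,b)}K_{ab}^2\le\rho^2n/\delta .
\]
For every $z$ we also have $\sum_aK_{aa}^2\ge(\tr K)^2/n\ge(\rho-\alpha)^2n$. So there is an $a$ with $K_{aa}\ne0$ for which the kernel vector $x=Ke_a/K_{aa}$ satisfies
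\[
x_a=1,\qquad\sum_b\rho^{-\dist(a,b)}x_b^2\le\frac1\delta\Big(\frac\rho{\rho-\alpha}\Big)^2 .
\]
Lemma~\ref{lem:decay}, with $D=st$ and $\lambda=1$, gives the first statement.

For the second, take $\rho=\alpha(1+1/\ell)$ and $\delta=1/\ell$. Then $\norm x_1^2=O(\ell^4n\alpha^\ell)$. When $\alpha=t/s$, we have $n\alpha^\ell=t^{2\ell}=n^{2(1-1/p_0)}$. Since $\norm x_p\ge1$, the bound on $\Delta_p$ follows. \qed

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 1]
Fix $\eps>0$ with $\rho:=\alpha/(1-2\eps)<1$. Delete the columns of weight greater than $t=s/\eps$. At least $(1-\eps)n$ columns remain. Apply Theorem~\ref{thm:l1} to the remaining matrix, with $\alpha/(1-\eps)$ in place of $\alpha$ and with $\delta=1/\ell$. Here $\ell=(1+o(1))\log n/(2\log s)\to\infty$. With high probability,
\[
\Delta_2(\ker(A^z))\ge\frac{\sqrt n}{\norm x_1}\ge\Omega\big(\rho^{-\ell/2}/\ell\big)=n^{(1/4-o(1))\log(1/\rho)/\log s}.
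\]
As $\eps$ is arbitrarily small, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
Apply Theorem~\ref{thm:l1} with $\alpha=m/n$, $s=3t/\alpha$, $\rho=2\alpha\le1/2$ and $\delta=0.1$. Then $\ell\le1/\gamma$ and $n\rho^\ell=(6t^2)^\ell$. So $\norm x_1^2\le40(\ell+4)(6t^2)^\ell\le200\gamma^{-1}(6t^2)^{1/\gamma}$. The guarantee applied to the zero vector forces $\mathcal D(0)=0$. Applied to $x$, it then gives $1\le\norm x_2\le Lk^{-1/2}\norm x_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}: low rates}

Take $\rho=1-R/2$. Since $\dim X_z\ge Rn$, inequality \eqref{eq:trace} gives $\tr K\ge\frac12\dim X_z\ge Rn/2$. The rank of $K$ is at most $\dim X_z$, so
\[
\norm K_F^2\ge(\tr K)^2/\dim X_z\ge\tfrac12\tr K .
\]
By Lemma~\ref{lem:lip} and bounded differences, $\tr K\ge\frac12\E\tr K$, except with probability at most $e^{-R^2n/8}<1/8$. By \eqref{eq:far} and Markov's inequality, $F_r\le8\rho^r\,\E\tr K$, except with probability at most $1/8$. When both inequalities hold, $F_r\le32e^{-Rr/2}\norm K_F^2$. Now apply Lemma~\ref{lem:column}. \qed

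\begin{proof}[Proof of Corollary~\ref{cor:circ}]
Since $N\ge d$, we may assume that $d$ is large, that $\Delta\le d^{1/4}/2$, and that $N\le d^2/25$.

Form a Tanner system with a variable for each wire and a check for each gate. The subspace of a gate is the graph of its linear map. The degrees are at most $(4,2)$, and there are $N-d$ equations. So $R=d/N\ge5/\sqrt N$. A uniform signing of this system multiplies each wire by the product of the signs at its ends. Signs on input and output wires affect neither injectivity nor distortion. So at least half of the signings are \emph{good}, meaning that the circuit is injective and its image has distortion at most $\Delta$.

For a good signing, the values $u$ on the non-output wires are a linear function of the output $y$. Replace the variables $(y,u)$ by $(y,\eta u)$. This gives another Tanner system on the same graph. There are finitely many signings, so we can choose $\eta>0$ such that $\norm{\eta u}_2\le\norm y_2$ for all good signings and all solutions.

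Apply Theorem~\ref{thm:low} to the new system with $r=\lfloor\frac16\log_2d\rfloor$, so that $8^r\le\sqrt d$. Its conclusion holds for some good signing. For that signing, some output $y$ is $(\sqrt d,12e^{-dr/(4N)})$-compressible. There are at least $d$ outputs, so \eqref{eq:comp} gives
\[
1/\Delta\le d^{-1/4}+12e^{-dr/(4N)} .
\]
Hence $N\ge dr/(4\ln(24\Delta))$.
\end{proof}

\section{Matching bounds from random graphs}\label{sec:pos}

\subsection{Spread from vertex expansion}

\begin{lemma}\label{lem:pos}
Let $A\in\{0,\pm1\}^{m\times n}$ have row weights at most $s$ and column weights at most $t$. Let $\eps,\gamma>0$, and suppose that $|N(S)|\ge(t-1-\eps)|S|$ for every set $S$ of at most $\gamma n$ columns. If $p\ge1$ and
\[
\frac{t}{1+(s-1)^{p-1}}\ge1+2\eps,
\]
then $\Delta_p(\ker(A))\le t/(\eps\gamma)$.
\end{lemma}
\begin{proof}
Let $Ax=0$. Put $w=(s-1)^{p-1}$ and $\Sigma=\sum_j\max_{a\in N(j)}|x_a|^p$. For $a\in N(j)$, equation $j$ and H\"older's inequality give $|x_a|^p\le w\sum_{b\in N(j)\setminus\{a\}}|x_b|^p$. Equivalently, $|x_a|^p\le\frac w{1+w}\sum_{b\in N(j)}|x_b|^p$. Summing over rows,
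\[
\Sigma\le\frac{tw}{1+w}\norm x_p^p\le(t-1-2\eps)\norm x_p^p .
\]
Let $\theta=\norm x_1/(\gamma n)$ and $S_u=\{a:|x_a|^p>u\}$. For $u\ge\theta^p$ we have $|S_u|\le\gamma n$. Therefore
\[
\Sigma=\int_0^\infty|N(S_u)|\,du\ge(t-1-\eps)\int_{\theta^p}^\infty|S_u|\,du\ge(t-1-\eps)\big(\norm x_p^p-n\theta^p\big).
\]
Together these give $\eps\norm x_p^p\le tn\theta^p$, which implies the claim.
\end{proof}

The expansion we need is standard. We include its proof to track the dependence on $s$ and $t$. Suppose that $ms\ge nt$. Give each column $t$ half-edges and each row $s$ slots, and assign the half-edges to slots by a uniformly random injection.

\begin{lemma}\label{lem:expand}
Let $0<\eps\le1$ and $\gamma=(20st)^{-2/\eps}$. With probability at least $2/3$, every set $S$ of at most $\gamma n$ columns has $|N(S)|\ge(t-1-\eps)|S|$. For fixed $s,t,\eps$, the probability is $1-o(1)$.
\end{lemma}
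\begin{proof}
Let $|S|=k\le\gamma n$, and expose the $tk$ half-edges of $S$ in turn. Conditionally on the past, each lands in a row already reached with probability at most $stk/(nt-tk)\le2sk/n$. If $S$ fails, this happens at least $i=\lceil(1+\eps)k\rceil$ times. The probability of that is at most $\binom{tk}{i}(2sk/n)^i\le(2est\,k/n)^{(1+\eps)k}$. A union bound over the sets of size $k$ gives at most
\[
\big(e(2est)^2(k/n)^\eps\big)^k\le4^{-k}.
\]
The sum over $k\ge1$ is at most $1/3$. For fixed parameters it tends to $0$, by dominated convergence.
\end{proof}

We also use the following consequence of $\norm x_p\le\norm x_{p'}$:
\begin{equation}\label{eq:transfer}
\Delta_p(X)\le n^{1/p'-1/p}\,\Delta_{p'}(X)\qquad(p'\le p).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}, part 2: attaining the tradeoff}

Let $m=\lfloor\alpha n\rfloor$ and $t=\lfloor\alpha s\rfloor-1$, so that $ms\ge nt$. Fix $\eps\in(0,1]$. Take a graph with the expansion of Lemma~\ref{lem:expand}, merge its parallel edges, and let $A$ be its $\{0,1\}$ adjacency matrix. Define $p$ by $s^{p-1}=t/(1+3\eps)$. For large $s$, Lemma~\ref{lem:pos} applies to every signing of $A$. By \eqref{eq:transfer},
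\[
\Delta_2(\ker(A^z))\le s^{O(1/\eps)}\,n^{1/p-1/2},\qquad
\frac1p-\frac12=\frac{2-p}{2p}=(1+o(1))\frac{\log((1+3\eps)/\alpha)}{4\log s}.
\]
Since $\log s=o(\sqrt{\log n})$, the factor $s^{O(1/\eps)}$ is $n^{o(1/\log s)}$. Now let $\eps\to0$ sufficiently slowly. \qed

\subsection{Proof of Theorem~\ref{thm:exact}: the exact threshold}

\paragraph{Upper bounds.} When $ms=nt$, the graph of Lemma~\ref{lem:expand} is the configuration model. For fixed degrees it is simple with probability bounded away from zero, and conditioned on being simple it is uniform. So for each fixed $\eps$, the graph of $A$ has the stated expansion with high probability.

The condition $p<p_*$ means that $1+(s-1)^{p-1}<t$. So Lemma~\ref{lem:pos} applies with some fixed $\eps$, and gives $\Delta_p=O(1)$. For $p\ge p_*$, use \eqref{eq:transfer} with $p'<p_*$ arbitrarily close to $p_*$.

\paragraph{Lower bound.} We use the singular value theorem of \cite{GMM22}: with high probability, all $m$ singular values of $A$ lie within $(1+o(1))\sqrt{t-1}$ of $\sqrt{s-1}$.

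Fix $\frac{t-1}{s-1}<\rho_0<\rho<1$. With high probability, the nonzero eigenvalues of $A^\top A$ lie in $[u^2,v^2]$, where $u=(1-\sqrt{\rho_0})\sqrt{s-1}$ and $v=(1+\sqrt{\rho_0})\sqrt{s-1}$. A rescaled Chebyshev polynomial $Q_r$ of degree $r$ has $Q_r(0)=1$, and on this interval it satisfies
\[
|Q_r|\le2\Big(\frac{v-u}{v+u}\Big)^r=2\rho_0^{r/2}.
\]
So the orthogonal projection $P$ onto $\ker(A)$ satisfies $\norm{P-Q_r(A^\top A)}_{\rm op}\le2\rho_0^{r/2}$.

Choose $a$ with $P_{aa}\ge1-t/s$, and let $x=Pe_a$. The vector $Q_r(A^\top A)e_a$ is supported within distance $r$ of $a$. Hence $\sum_{\dist(a,b)>r}x_b^2\le4\rho_0^r$ for all $r$, and so $\sum_b\rho^{-\dist(a,b)}x_b^2=O(1)$.

Let $D=(s-1)(t-1)$. For $r\ge1$, at most $t(s-1)D^{r-1}\le2D^r$ variables are at distance $r$ from $a$. Lemma~\ref{lem:decay} gives
\[
\norm x_1^2\le O(\log n)\cdot n^{\log(\rho D)/\log D}.
\]
As $\rho$ decreases to $\frac{t-1}{s-1}$, the exponent tends to $2\log(t-1)/\log D=2(1-1/p_*)$. Since $\norm x_p\ge1-t/s$, we obtain $\Delta_p(\ker(A))\ge n^{1/p_*-1/p-o(1)}$. \qed

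\section{Product constructions}\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We average projections again, but with a random partition in place of the random set $I$. Let $\theta=(1-\alpha)/(2w)$. Choose functions $\chi_i\colon[q]\to\{0,1\}$ independently for $i\in[h]$. With probability $\theta$ the function $\chi_i$ is uniformly random, and otherwise it is identically zero. Partition $[q]^h$ into \emph{cells} according to the value of $(\chi_1(a_1),\dots,\chi_h(a_h))$.

Let $X_\chi\subseteq\ker(A)$ consist of the vectors whose restriction to each cell lies in $\ker(A)$. Let $P_\chi$ be the orthogonal projection onto $X_\chi$, and let $K=\E P_\chi$.

Each row of $A$ imposes one equation on $X_\chi$ for each cell that its support meets. The expected number of such cells is at most $(1+\theta)^w\le e^{(1-\alpha)/2}\le\alpha^{-1/2}$. So $\tr K\ge(1-\sqrt\alpha)n\ge(1-\alpha)n/2$, and $\norm K_F^2\ge(1-\alpha)^2n/4$.

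The matrix $P_\chi$ is block diagonal with respect to the cells. Two points at Hamming distance $r$ lie in the same cell with probability $(1-\theta/2)^r$. For such points, Cauchy--Schwarz gives $K_{ab}^2\le(1-\theta/2)^r\,\E(P_\chi)_{ab}^2$. So the pairs at distance greater than $h/4$ contribute at most $e^{-\theta h/8}n$ to $\norm K_F^2$.

By Hoeffding's inequality, a Hamming ball of radius $h/4$ has at most $e^{-h/8}n$ points. Lemma~\ref{lem:column} and \eqref{eq:comp} now give
\[
\frac1{\Delta_2(\ker(A))}\le e^{-h/16}+\frac{2}{1-\alpha}e^{-\theta h/16}\le\frac3{1-\alpha}\exp\Big(-\frac{(1-\alpha)h}{32w}\Big).\qedhere
\]
\end{proof}

\end{document}
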